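\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem,tikz-cd}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\be}{\mathbf e}
\newcommand{\scd}{\mathcal D}
\newcommand{\sce}{\mathcal E}
\newcommand{\scf}{\mathcal F}
\newcommand{\scg}{\mathcal G}
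\newcommand{\scl}{\mathcal L}
\newcommand{\scn}{\mathcal N}
\newcommand{\sco}{\mathcal O}
\newcommand{\scs}{\mathcal S}
\newcommand{\scv}{\mathcal V}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}

\title{Kodaira vanishing on projectivised toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine in which degrees Kodaira vanishing holds on projectivised toric vector bundles in positive characteristic. For a bundle of rank $r\ge 2$, the adjoint of an ample line bundle has no cohomology in degree $r-1$ or above. Each of the degrees $1,\dots,r-2$ does occur, in every positive characteristic. In particular, Griffiths vanishing fails for ample, globally generated toric vector bundles. In rank three, the Euler characteristic can be arbitrarily negative. The proofs compare weight spaces with the cohomology of rounded $\QQ$-divisors on wonderful varieties.
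\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\kk$. Let $X$ be a smooth projective toric variety over $\kk$, and let $\sce$ be a \emph{toric vector bundle} on $X$, that is, a torus-equivariant one, of rank $r\ge2$. We are concerned with adjoint line bundles on the projectivisation
\[
\pi\colon Y=\PP(\sce)=\proj\sym\sce\to X.
\]

\subsection{}
In characteristic $0$, Kodaira's theorem gives
\begin{equation}\label{eq:kod}
H^i(Y,\omega_Y\otimes\scl)=0,\quad\text{for $\scl$ ample and $i>0$.}\tag{Kod}
\end{equation}
When $\sce$ is ample and $\scl=\sco_Y(a+r)$, this reads as the theorem of Griffiths \cite[\S7.3]{Laz04}:
\begin{equation}\label{eq:grif}
H^i(X,\omega_X\otimes\sym^a\sce\otimes\det\sce)=0,\quad\text{for $a\ge0$ and $i>0$.}\tag{Gr}
\end{equation}
Toric varieties satisfy Kodaira vanishing over every field \cite{Mus02}, so both statements persist in positive characteristic when $\sce$ is a sum of line bundles. Hering, Musta\c{t}\u{a} and Payne showed that several positivity properties of toric line bundles extend to all toric vector bundles. Among their open problems is the behaviour of $\PP(\sce)$ in positive characteristic; they ask, in particular, when it is Frobenius split \cite[\S7]{HMP10}.

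A Frobenius splitting would imply \eqref{eq:kod}, but it need not exist even in rank $2$; see \cite{AIS17}. A lift to $W_2(\kk)$ would also do, provided the characteristic is at least $\dim Y$ \cite{DI87}. These criteria leave open whether the vanishing itself is true. Our first result answers this for every rank, cohomological degree, and characteristic.

\begin{maintheorem}\label{thm:main}
Suppose that $\kk$ has characteristic $p>0$, and let $r\ge2$.
\begin{enumerate}
\item For every toric vector bundle $\sce$ of rank $r$ on a smooth projective toric variety, and every ample line bundle $\scl$ on $Y=\PP(\sce)$, we have
\[
H^i(Y,\omega_Y\otimes\scl)=0,\quad\text{for all $i\ge r-1$.}
\]
\item For every $1\le i\le r-2$, there exist a smooth projective toric variety $X$, an ample and globally generated toric vector bundle $\sce$ of rank $r$ on $X$, and an integer $a\ge0$ such that
\[
H^i(Y,\omega_Y\otimes\sco_Y(a+r))=H^i(X,\omega_X\otimes\sym^a\sce\otimes\det\sce)\neq0.
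\]
\end{enumerate}
\end{maintheorem}

Thus \eqref{eq:kod} and \eqref{eq:grif} hold in rank $2$ and fail in every higher rank. Not even the sign of the Euler characteristic survives:

\begin{maintheorem}\label{thm:numerical}
Suppose that $\kk$ has characteristic $p>0$, and let $q>1$ be a power of $p$. There is an ample and globally generated toric vector bundle $\sce$ of rank $3$ on a smooth projective toric variety $X$ with
\[
\chi(X,\omega_X\otimes\sym^{q^2-2}\sce\otimes\det\sce)=-\binom q2.
\]
\end{maintheorem}

The closest earlier works known to us are the following.
\begin{enumerate}[label={\arabic*.}]
\item The first smooth counterexamples to Kodaira vanishing are Raynaud's surfaces \cite{Ray78}. Lauritzen--Rao \cite{LR97} and Totaro \cite{Tot19} gave rational counterexamples, using Frobenius pullbacks of homogeneous bundles on flag varieties. The bases in those constructions are not toric.
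\item Cascini and Tanaka \cite{CT18} showed that Kawamata--Viehweg vanishing for $\QQ$-divisors fails on the blow-up of $\PP^2$ at its $\FF_q$-points. Their divisor is the input for Theorem~\ref{thm:numerical}.
\item The description of a variety with a torus action by $\QQ$-divisors on a quotient is due to Altmann and Hausen \cite{AH06}. Achinger, Ilten and S\"u\ss{} \cite{AIS17} used such quotients to study Frobenius splittings of $\PP(\sce)$. We take the same point of view, with a wonderful variety as the quotient.
\end{enumerate}

\subsection{}
Both existence statements come from a general construction, which turns a Kawamata--Viehweg problem on a wonderful variety into a Kodaira problem on a projective bundle.

Let $V$ be a vector space of dimension $r\ge2$, spanned by a finite family $(v_e)_{e\in E}$ of nonzero vectors. These cut out a hyperplane arrangement in $\PP(V)=\proj\sym V$. Its \emph{wonderful variety} $W$ \cite{DCP95} has a boundary divisor $D_F$ for every nonempty proper flat $F\subset E$, and we write $\alpha$ for the pullback of the hyperplane class to $W$. For an integer $m$ and rational numbers $h_F$, we round by the rule
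\[
\Big\lceil m\alpha-\sum_F h_FD_F\Big\rceil=m\alpha-\sum_F\lfloor h_F\rfloor D_F.
\]
Consider a generalised permutohedron $Q\subseteq\RR^E$ with rational vertices, subject to
\begin{equation}\label{eq:Q}
\dim Q=\#E-1,\quad\text{and}\quad Q\subseteq\Big\{x\in\RR^E_{\ge0}:\sum_e x_e=m\Big\}\text{ for an integer $m\ge r$.}\tag{Q}
\end{equation}
It defines a nef and big $\QQ$-divisor
\[
A_Q=m\alpha-\sum_F h_Q(F)\,D_F,\quad\text{where }h_Q(F)=\min_{x\in Q}\sum_{e\in F}x_e.
\]

\begin{maintheorem}\label{thm:realisation}
Let $\kk$ have any characteristic. Let $W$ be as above, let $Q$ satisfy Condition~\eqref{eq:Q}, and let $\ell\ge1$. There exist a smooth projective toric variety $X$, a globally generated toric vector bundle $\sce$ of rank $r$, and an ample toric line bundle $\scd$ on $X$ such that
\[
H^i(X,\omega_X\otimes\sym^{m-r}\sce\otimes\det\sce\otimes\scd^{\ell})\simeq H^i(W,\omega_W(\lceil A_Q\rceil)),\quad\text{for all $i$.}
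\]
\end{maintheorem}

\subsection{}
When $Q$ is a lattice polytope, the right-hand side of Theorem~\ref{thm:realisation} vanishes for $i>0$ over any field, by a theorem of Eur, Fink and Larson \cite[Theorem~A]{EFL25}. For rational polytopes, we find cohomology in the highest degree that Theorem~\ref{thm:main}(i) permits.

\begin{maintheorem}\label{thm:drinfeld}
Suppose that $\FF_q\subseteq\kk$ and $r\ge3$. Let $W$ be the wonderful variety of all $\FF_q$-rational hyperplanes in $\PP^{r-1}$, and let
\[
Q=\conv\Big\{\frac{2q-1}{q^2}\,(1,\dots,1)-\frac{q-1}{q^2}\,\be_e: e\in E\Big\},
\]
where the $\be_e$ are the standard basis vectors. Then $Q$ satisfies Condition~\eqref{eq:Q}, and $H^{r-2}(W,\omega_W(\lceil A_Q\rceil))\ne0$.
\end{maintheorem}

For $q=2$ and $r=3$, the divisor $\lceil A_Q\rceil$ is the one found by Cascini and Tanaka.

The paper runs as follows. We fix notation in \S\ref{sec:prelim}. In \S\ref{sec:weights}, we compute the weight spaces of $H^i(Y,\omega_Y\otimes\scl)$ on a wonderful variety and deduce Theorem~\ref{thm:main}(i). Theorem~\ref{thm:realisation} is proved in \S\ref{sec:realisation}. In \S\ref{sec:finite}, we prove Theorem~\ref{thm:drinfeld}, and then Theorems~\ref{thm:main}(ii) and~\ref{thm:numerical}. The characteristic of $\kk$ is arbitrary until \S\ref{sec:finite}.

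\section{Preliminaries}\label{sec:prelim}

Our reference for toric geometry is \cite{CLS11}. The results we take from it are stated there over $\mathbb C$, but their proofs work over any algebraically closed field.

\subsection{Toric vector bundles}
Let $T$ be the torus of $X$, with character lattice $M$ and cocharacter lattice $N$. Let $\Delta$ be the fan of $X$, and $X_\tau$ the affine chart of a cone $\tau\in\Delta$. If $V$ is the fibre of a toric vector bundle $\sce$ over $1\in T$, then $\sce|_T=V\otimes\sco_T$ equivariantly. We therefore regard $\sce$ as a subsheaf of $V\otimes\kk(X)$, and say that $t^uv$ has \emph{weight} $u$, for $u\in M$ and $v\in V$. Canonical bundles carry their natural linearisations, so the invariant volume form of $T$ has weight $0$.

\begin{fact}[{\cite{Kly89}; see also \cite[\S2]{Pay08}}]\label{fact:klyachko}
On each chart $X_\tau$, the bundle $\sce$ has a basis of the form $t^{u_1}v_1,\dots,t^{u_r}v_r$, where $v_1,\dots,v_r$ is a basis of $V$.
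\end{fact}

Every line bundle on $Y=\PP(\sce)$ has the form $\scl=\sco_Y(m)\otimes\pi^*\scd$, with $\scd\subseteq\kk(X)$ a toric line bundle, and this linearises $\scl$. If $\scl$ is ample, then $m>0$. For $m\ge r$, the formula $\omega_Y=\sco_Y(-r)\otimes\pi^*(\omega_X\otimes\det\sce)$ gives equivariant isomorphisms
\begin{equation}\label{eq:push}
H^i(Y,\omega_Y\otimes\scl)\simeq H^i(X,\omega_X\otimes\sym^{m-r}\sce\otimes\det\sce\otimes\scd).
\end{equation}

Two general results on cohomology will be needed.

\begin{fact}[{\cite[Theorem~9.1.3]{CLS11}}]\label{fact:demazure}
Consider a divisor $\sum c_\rho D_\rho$ on a smooth, possibly noncomplete, toric variety with primitive ray generators $n_\rho$. The part of weight $b$ in its $j$th cohomology group is the reduced cohomology $\wt H^{j-1}(\Gamma_b,\kk)$. Here $\Gamma_b$ is the simplicial complex of those cones all of whose rays satisfy $\langle b,n_\rho\rangle<-c_\rho$.
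\end{fact}

\begin{fact}[{Chatzistamatiou--R\"ulling \cite{CR11}}]\label{fact:cr}
If $f\colon Z\to Y$ is a proper birational morphism of smooth varieties over $\kk$, then $f_*\omega_Z=\omega_Y$ and $R^jf_*\omega_Z=0$ for $j>0$.
\end{fact}

\subsection{Wonderful varieties}
For $S\subseteq E$, put $\be_S=\sum_{e\in S}\be_e$. The \emph{braid fan} in $\RR^E/\RR\be_E$ has a cone for each chain of nonempty proper subsets, spanned by the corresponding $\be_S$. Its toric variety $X_E$ is smooth and projective. A polytope $Q$ in a hyperplane $\sum x_e=m$ is a \emph{generalised permutohedron} if $y\mapsto\min_{x\in Q}\langle x,y\rangle$ is linear on the preimage in $\RR^E$ of each of these cones.

Let $(v_e)_{e\in E}$ be an arrangement as in the introduction, with complement $U\subseteq\PP(V)$. A \emph{flat} is the set $F$ of all $e$ with $v_e$ in some given subspace of $V$, and $\rk F$ is the dimension of the span of these $v_e$. Chains of flats give a subfan $\Sigma$ of the braid fan, the \emph{Bergman fan}. Its toric variety $X_\Sigma$ has torus $T_E=\Gm^E/\Gm$, with homogeneous coordinates $z_e$. Setting $z_e=v_e$ embeds $U$ in $T_E$.

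\begin{fact}[{\cite{DCP95}, \cite[\S4]{Tev07}}]\label{fact:wonderful}
The closure of $U$ in $X_\Sigma$ is the wonderful variety $W$, obtained from $\PP(V)$ by blowing up the intersections of the hyperplanes in order of increasing dimension. The toric boundary restricts to the simple normal crossings divisor $D=\sum_FD_F$. The multiplication map $T_E\times W\to X_\Sigma$ is smooth and surjective.
\end{fact}

We use the symbols $\alpha$ and $D_F$ on $X_\Sigma$ as well. A point of $|\Sigma|$ will always be represented by the vector $y=\sum c_F\be_F\in\RR^E$, where $c_F\ge0$ and $F$ runs over a chain of nonempty proper flats. For $a\in\ZZ^E$ with $\sum a_e=m$, the monomial $z^a$ is a rational section of $\sco(m\alpha)$, of order $\langle a,\be_F\rangle$ along $D_F$.

\section{Vanishing in high degrees \textit{via} weight decompositions}\label{sec:weights}

Throughout this section, $\scl=\sco_Y(m)\otimes\pi^*\scd$ is an ample line bundle on $Y=\PP(\sce)$. The proof of Theorem~\ref{thm:main}(i) has three steps.
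\begin{enumerate}[label={\arabic*.}]
\item We construct a birational model $Z$ of $Y$ which maps to a wonderful variety $W$ of dimension $r-1$, by a base change of a toric morphism.
\item We push $\omega_Z\otimes\scl$ forward to $W$. There are no higher direct images, and each weight contributes a sheaf of rank at most one. This disposes of the degrees $i\ge r$.
\item We exclude $i=r-1$ by a degree estimate.
\end{enumerate}

\subsection{A model over the wonderful variety}
Choose a basis as in Fact~\ref{fact:klyachko} on each chart, and let $(v_e)_{e\in E}$ be any arrangement containing all the vectors that appear. Thus $\sce$ has a basis $t^{u_1}v_{e_1},\dots,t^{u_r}v_{e_r}$ on $X_\tau$, depending on $\tau$. Let $t^{u_\tau}$ generate $\scd$ there. Define
\begin{equation}\label{eq:psi}
\psi(y,w)=m\min_{1\le j\le r}\big(y_{e_j}+\langle u_j,w\rangle\big)+\langle u_\tau,w\rangle,\quad\text{for $y\in|\Sigma|$ and $w\in\tau$.}
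\end{equation}

This function can be described without bases. For $y=\sum c_F\be_F$, let $\nu_y$ be the monomial valuation that gives a local equation of $D_F$ the value $c_F$. We apply it to $\sym^dV=H^0(W,\sco(d\alpha))$ using a local trivialisation, so that $\nu_y(v_e)=y_e$. Extend it by
\[
\nu_{y,w}\Big(\sum_u t^uf_u\Big)=\min_u\big(\nu_y(f_u)+\langle u,w\rangle\big).
\]
For $w\in\tau$, this valuation is nonnegative on $\sco(X_\tau)$. The minimum in \eqref{eq:psi} is therefore the least value of $\nu_{y,w}$ on $\sce(X_\tau)$, and it may be computed from any set of generators. It does not change if $\tau$ is replaced by a face containing $w$. Hence $\psi$ is a well-defined piecewise linear function on $|\Sigma|\times N_\RR$. The same description shows that
\begin{equation}\label{eq:sections}
\nu_y(f)+\langle u,w\rangle\ge k\,\psi(y,w),\quad\text{whenever $0\ne t^uf\in H^0(Y,\scl^k)$, with $f\in\sym^{km}V$.}
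\end{equation}

Let $\wt\Sigma$ be a smooth subdivision of $\Sigma\times\Delta$ on whose cones $\psi$ is linear. Let $\wt X$ be its toric variety, with reduced boundary $\partial\wt X$ and proper projection $\wt g\colon\wt X\to X_\Sigma$. On each cone of $\wt\Sigma$, one index $j$ attains the minimum in \eqref{eq:psi} throughout. The corresponding monomials $(t^{u_j}z_{e_j})^mt^{u_\tau}$ are the local generators of a toric line bundle $\wt\scl$ on $\wt X$. Put
\[
Z=\wt g^{-1}(W),\qquad g=\wt g|_Z\colon Z\to W,\qquad \scg=\wt\scl(-\partial\wt X).
\]

\begin{lemma}\label{lem:model}
The scheme $Z$ is a smooth proper variety containing $U\times T$ as a dense open subset. There is a birational $T$-equivariant morphism $f\colon Z\to Y$, and there are $T$-equivariant isomorphisms
\[
f^*\scl\simeq\wt\scl|_Z\quad\text{and}\quad\omega_Z\otimes f^*\scl\simeq g^*\omega_W(D)\otimes\scg|_Z.
\]
\end{lemma}

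\begin{proof}
As $\wt g$ is $T_E$-equivariant, the multiplication maps form a Cartesian square
\begin{equation}\label{eq:square}
\begin{tikzcd}
T_E\times Z\arrow[r]\arrow[d]&\wt X\arrow[d,"\wt g"]\\
T_E\times W\arrow[r]&X_\Sigma.
\end{tikzcd}
\end{equation}
Its horizontal arrows are smooth by Fact~\ref{fact:wonderful}. So $Z$ is smooth, and its intersection $U\times T$ with the open torus is dense. It is proper because $\wt g$ is.

The toric modification $\wt X\to X_\Sigma\times X$ preserves the log canonical bundle. By smooth base change, so does $Z\to W\times X$. The log canonical bundle of $X$ is equivariantly trivial, whence $\omega_Z(\partial\wt X|_Z)\simeq g^*\omega_W(D)$.

Finally, take a chart of $\wt X$ lying over $X_\tau$, with minimising index $j$. The monomials $t^{u_h-u_j}z_{e_h}/z_{e_j}$, for $1\le h\le r$, are regular on it. Their restrictions to $Z$ define a map to $\pi^{-1}(X_\tau)=X_\tau\times\PP^{r-1}$ extending the open embedding $U\times T\subseteq Y$. These maps glue to $f$, and the local generators of $f^*\scl$ are those of $\wt\scl|_Z$.
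\end{proof}

Next, consider the polytope
\[
P=\{u\in M_\RR:\langle u,w\rangle\ge\psi(0,w)\text{ for all }w\in N_\RR\},
\]
and denote its interior by $P^\circ$.

\begin{lemma}\label{lem:concave}
The function $\psi$ is concave on $\sigma\times N_\RR$ for every $\sigma\in\Sigma$. Moreover, $P$ is full-dimensional, so that $\psi(0,w)+\psi(0,-w)<0$ for $w\neq0$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:wonderful}, every fibre of $\wt g$ is a $T_E$-translate of a fibre of $g$. Since $f^*\scl$ is nef, $\wt\scl$ has nonnegative degree on every complete curve contracted by $\wt g$. Thus $\psi$ is concave across each interior wall of the subdivision of $\sigma\times N_\RR$; see \cite[\S6.3]{CLS11}. The set $\sigma\times N_\RR$ is convex, so the first assertion follows.

The fibre of $g$ over a point of $U$ is a complete toric variety with torus $T$, on which $f^*\scl$ has support function $\psi(0,-)$ and polytope $P$. The map $f$ sends this fibre birationally onto its image. As $\scl$ is ample, $f^*\scl$ is nef and big on the fibre, and $P$ is full-dimensional.
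\end{proof}

\subsection{The weight spaces}
For $u\in P^\circ\cap M$ and $y\in|\Sigma|$, set
\[
\Psi_u(y)=\max_{w\in N_\RR}\big(\psi(y,w)-\langle u,w\rangle\big),\qquad A_u=m\alpha-\sum_F\Psi_u(\be_F)\,D_F.
\]
The maximum exists, because $u$ is interior and so the function tends to $-\infty$ as $w\to\infty$.

\begin{proposition}\label{prop:weights}
The weight space $H^i(Y,\omega_Y\otimes\scl)_u$ is zero unless $u\in P^\circ$. For $u\in P^\circ\cap M$, there is a coherent subsheaf $\scf_u\subseteq\omega_W(\lceil A_u\rceil)$ with the following properties.
\begin{enumerate}
\item $H^i(Y,\omega_Y\otimes\scl)_u\simeq H^i(W,\scf_u)$ for all $i$.
\item The quotient $\omega_W(\lceil A_u\rceil)/\scf_u$ is supported in codimension at least $2$.
\item If $\Psi_u$ is linear on every cone of $\Sigma$, then this quotient is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We first compute $R^j\wt g_*\scg$ over the chart of a cone $\sigma\in\Sigma$. Fix a monomial $z^at^u$ with $\sum a_e=m$, and consider
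\[
\delta(y,w)=\psi(y,w)-\langle a,y\rangle-\langle u,w\rangle\quad\text{on }\sigma\times N_\RR.
\]
By Fact~\ref{fact:demazure}, the corresponding graded piece is $\wt H^{j-1}(\Gamma,\kk)$, where $\Gamma$ consists of the cones of $\wt\Sigma$ in $\sigma\times N_\RR$ with $\delta\ge0$ on all their rays.

By Lemma~\ref{lem:concave}, the set $C=\{\delta\ge0\}$ is a convex cone. The complex $\Gamma$ is homotopy equivalent to $C\setminus0$. Indeed, write a point of $C\setminus0$ in terms of the rays of its cone, and shrink to zero the coefficients of the rays on which $\delta<0$; this stays inside $C\setminus 0$.

Suppose that $C\ne0$. Then $C$ is not a linear subspace. Otherwise it would lie in $0\times N_\RR$, and some $w\ne0$ would satisfy $\psi(0,w)+\psi(0,-w)\ge0$, against Lemma~\ref{lem:concave}. So there is $c\in C$ with $-c\notin C$, and $C\setminus0$ is star-shaped about $c$. In this case the monomial contributes nothing. If $C=0$, it contributes one dimension, in degree $j=0$.

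The condition $C=0$ says that $u\in P^\circ$ and that $\langle a,y\rangle>\Psi_u(y)$ for all $y\in\sigma\setminus0$. We conclude that
\[
R^j\wt g_*\scg=0\quad\text{for $j>0$},\qquad \wt g_*\scg=\bigoplus_{u\in P^\circ\cap M}t^u\,\scg_u,
\]
where $\scg_u$ is spanned on the chart of $\sigma$ by the $z^a$ satisfying these inequalities. Keeping only the inequalities on the rays of $\sigma$ gives an inclusion
\[
\scg_u\subseteq\sco_{X_\Sigma}\Big(m\alpha-\sum_F\big(\lfloor\Psi_u(\be_F)\rfloor+1\big)D_F\Big).
\]
It is an equality on the chart of any cone on which $\Psi_u$ is linear, and in particular on the charts of the rays.

Now we restrict to $W$. The pullback of a $T_E$-equivariant sheaf along the flat map $T_E\times W\to X_\Sigma$ is isomorphic to the pullback of its restriction to $W$ along the projection. The same holds for $Z\subseteq\wt X$. Hence restriction to $W$ is exact on such sheaves, and flat base change in \eqref{eq:square} gives $R^jg_*(\scg|_Z)\simeq(R^j\wt g_*\scg)|_W$. The sheaves
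\[
\scf_u=\omega_W(D)\otimes\scg_u|_W
\]
therefore satisfy (ii) and (iii). By Fact~\ref{fact:cr} and Lemma~\ref{lem:model}, we have $T$-equivariant isomorphisms
\[
H^i(Y,\omega_Y\otimes\scl)\simeq H^i(Z,\omega_Z\otimes f^*\scl)\simeq\bigoplus_{u\in P^\circ\cap M}t^u\,H^i(W,\scf_u).\qedhere
\]
\end{proof}

\subsection{The top degree}
A flat $F$ of rank $1$ corresponds to a hyperplane $H_F\subseteq\PP(V)$, and $\nu_{\be_F}$ is the order of vanishing along $H_F$.

\begin{lemma}\label{lem:degree}
For $u\in P^\circ\cap M$, we have $\sum_{\rk F=1}\Psi_u(\be_F)<m$.
\end{lemma}

\begin{proof}
We claim that some power $\scl^k$ has two linearly independent sections of weight $ku$. By \eqref{eq:sections} with $y=0$, the weights of $H^0(Y,\scl^d)$ lie in $dP$. Their number is $O(d^{\dim X})$, while $h^0(Y,\scl^d)$ grows like $d^{\dim Y}$. Since $r\ge2$, for large $d$ there are independent sections $s,s'$ of $\scl^d$ with the same weight $u'$.

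We may also assume that $\scl^d$ is globally generated. Restricting to a fibre of $g$ over $U$, we see that every vertex of $dP$ is the weight of a section of $\scl^d$. As $u$ is interior, it is a rational convex combination of $u'/d$ and the vertices of $P$ in which $u'/d$ has positive coefficient. Clearing denominators yields $c\ge1$ and a product $s''$ of the vertex sections such that $s^cs''$ and $s^{c-1}s's''$ are sections of some $\scl^k$ of weight $ku$. This proves the claim.

Now let $t^{ku}f$ be any nonzero section of $\scl^k$ of this weight. The form $f$ has degree $km$, and by \eqref{eq:sections} it vanishes along $H_F$ to order at least $k\Psi_u(\be_F)$. If $\sum_{\rk F=1}\Psi_u(\be_F)\ge m$, then the divisor of $f$ must equal $\sum_{\rk F=1}k\Psi_u(\be_F)H_F$. This determines $f$ up to a scalar, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
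As $\dim W=r-1$, Proposition~\ref{prop:weights}(i) gives the vanishing for $i\ge r$. By Proposition~\ref{prop:weights}(ii) and Serre duality,
\[
H^{r-1}(W,\scf_u)\simeq H^{r-1}(W,\omega_W(\lceil A_u\rceil))\simeq H^0(W,\sco(-\lceil A_u\rceil))^\vee.
\]
On a general line of $\PP(V)$, the divisor $-\lceil A_u\rceil$ has degree $-m+\sum_{\rk F=1}\lfloor\Psi_u(\be_F)\rfloor$. This is negative by Lemma~\ref{lem:degree}, so the divisor has no sections.
\end{proof}

\section{Toric vector bundles from rational polytopes}\label{sec:realisation}

We now run \S\ref{sec:weights} backwards. Fix an arrangement $(v_e)_{e\in E}$, a polytope $Q$ satisfying Condition~\eqref{eq:Q}, and an integer $\ell\ge1$. We first realise the cohomology of $\omega_W(\lceil A_Q\rceil)$ as a weight space, and then remove all the other weights.

\subsection{The part of weight zero}
The bundle used here is the dual tautological subbundle of Berget, Eur, Spink and Tseng \cite{BEST23}, pulled back along a power map of the torus.

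\begin{proposition}\label{prop:zero}
There are a globally generated toric vector bundle $\sce_0$ of rank $r$ and an ample toric line bundle $\scd_0$ on $X_E$ such that
\[
H^i(X_E,\omega_{X_E}\otimes\sym^{m-r}\sce_0\otimes\det\sce_0\otimes\scd_0^\ell)_0\simeq H^i(W,\omega_W(\lceil A_Q\rceil)),\quad\text{for all $i$.}
\]
\end{proposition}

\begin{proof}
Since $\dim Q=\#E-1$, the polytope $Q$ contains a small rational homothetic copy $Q_0$ of the standard permutohedron. Replace $Q$ by $(1-\epsilon)Q+\epsilon Q_0$, for a small rational $\epsilon>0$. Each $h_Q(F)$ increases by a small nonnegative amount, so $\lceil A_Q\rceil$ is unchanged. We may thus assume that the normal fan of $Q$, and hence of $-Q$, is the braid fan.

The character lattice of $X_E$ is $M=\{u\in\ZZ^E:\sum u_e=0\}$. Fix $o\in E$ and an integer $\kappa>0$ such that $(\kappa/\ell)(m\be_o-Q)$ has its vertices in $M$. Let $\scd_0\subseteq\kk(X_E)$ be the ample line bundle generated by the corresponding characters. Let $\sce_0\subseteq V\otimes\kk(X_E)$ be the subsheaf generated by
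\[
t^{\kappa(\be_e-\be_o)}v_e,\quad\text{for }e\in E.
\]
A maximal cone of the braid fan is given by a total order on $E$ along which the coordinates $w_e$ increase. On its chart, $t^{\be_e-\be_{e'}}$ is regular whenever $e'$ precedes $e$. Every $v_e$ is a linear combination of those vectors of the lexicographically first basis that do not come after it. So the generators indexed by that basis form a basis of $\sce_0$ on the chart. Hence $\sce_0$ is a globally generated toric vector bundle of rank $r$, and our arrangement is one to which \S\ref{sec:weights} applies.

The line bundle $\sco(1)$ on $\PP(\sce_0)$ is globally generated and relatively ample, so $\scl=\sco(m)\otimes\pi^*\scd_0^\ell$ is ample. Computing \eqref{eq:psi} from the global generators gives
\[
\psi(y,w)=m\min_{e\in E}(y_e+\kappa w_e)-\kappa\max_{x\in Q}\langle x,w\rangle.
\]
Any $x\in Q$ has nonnegative coordinates summing to $m$. Therefore
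\begin{equation}\label{eq:average}
m\min_{e}(y_e+\kappa w_e)\le\langle x,y\rangle+\kappa\langle x,w\rangle.
\end{equation}
For $y=0$ and $w\ne0$ in $N_\RR$, this gives
\[
\psi(0,w)\le\kappa\min_{x\in Q}\langle x,w\rangle-\kappa\max_{x\in Q}\langle x,w\rangle<0,
\]
so $0\in P^\circ$. For arbitrary $y$, Inequality~\eqref{eq:average} gives $\psi(y,w)\le\min_{x\in Q}\langle x,y\rangle$, and equality holds at $w=-y/\kappa$. Thus
\[
\Psi_0(y)=\min_{x\in Q}\langle x,y\rangle.
\]
This is linear on the cones of $\Sigma$, and $A_0=A_Q$. We conclude by Proposition~\ref{prop:weights} and \eqref{eq:push}.
\end{proof}

\subsection{Isolating a weight}
We use a finite-dimensional Borel construction, arranged so that every nontrivial character gives an acyclic line bundle on the base.

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
Take $\sce_0$ and $\scd_0$ from Proposition~\ref{prop:zero}, and put
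\[
\scv=\omega_{X_E}\otimes\sym^{m-r}\sce_0\otimes\det\sce_0\otimes\scd_0^\ell.
\]
Identify the torus $T$ of $X_E$ with $\Gm^n$, and $M$ with $\ZZ^n$. Choose an integer $c$ exceeding $|u_j|$ for all $j$ and all weights $u$ of $H^\bullet(\scv)$, $H^0(\sce_0)$ and $H^0(\scd_0)$. Set
\[
s=(m+\ell)c-1,\qquad\Omega=(\mathbb A^{s+1}\setminus0)^{2n},\qquad B=(\PP^s\times\PP^s)^n.
\]
The group $G=(\Gm\times\Gm)^n$ acts freely on $\Omega$ with quotient $B$. It acts on $X_E$ through the homomorphism $G\to T$ sending $(g_j,g_j')_j$ to $(g_j/g_j')_j$. Let
\[
b\colon X=(\Omega\times X_E)/G\to B
\]
be the associated Zariski-locally trivial bundle. Then $X$ is a smooth complete toric variety, with torus $(\Gm^{2n(s+1)}\times T)/G$.

A toric vector bundle $\scf$ on $X_E$ induces a toric vector bundle $\scf_B$ on $X$, compatibly with tensor operations, and $(\omega_{X_E})_B=\omega_{X/B}$. Up to exchanging the two factors in each $\PP^s\times\PP^s$, we have
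\begin{equation}\label{eq:mixing}
R^ib_*\scf_B=\bigoplus_u H^i(X_E,\scf)_u\otimes\scn_u,\quad\text{where }\scn_u=\sco_B(u_1,-u_1,\dots,u_n,-u_n).
\end{equation}
Write $\sco_B(c)$ for $\sco_B(c,\dots,c)$, and define
\[
\sce=(\sce_0)_B\otimes b^*\sco_B(c),\qquad\scd=(\scd_0)_B\otimes b^*\sco_B(c).
\]
By the choice of $c$, both $b_*\sce$ and $b_*\scd$ are sums of very ample line bundles. The bundle $\sce$ is a quotient of $b^*b_*\sce$, so it is globally generated. The line bundle $\scd_0$ is very ample, being ample on a smooth toric variety. Hence $\scd$ embeds $X$ in $\PP(b_*\scd)$, so $\scd$ is ample and $X$ is projective.

Since $\omega_B=\sco_B(-s-1)$ and $s+1=mc+\ell c$, the twists cancel:
\[
\omega_X\otimes\sym^{m-r}\sce\otimes\det\sce\otimes\scd^\ell\simeq\scv_B.
\]
If $u\ne0$ is a weight of $H^\bullet(\scv)$, then $\scn_u$ has a factor $\sco_{\PP^s}(-d)$ with $1\le d\le s$, and so has no cohomology at all. On the other hand, $\scn_0=\sco_B$. By \eqref{eq:mixing} and the Leray spectral sequence, $H^i(X,\scv_B)\simeq H^i(X_E,\scv)_0$. Proposition~\ref{prop:zero} finishes the proof.
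\end{proof}

\section{Non-vanishing from arrangements over finite fields}\label{sec:finite}

From now on, $\kk$ has characteristic $p>0$, and $q>1$ is a power of $p$. Let $V=\FF_q^r\otimes_{\FF_q}\kk$, with $r\ge3$, and let $(v_e)_{e\in E}$ consist of one nonzero vector on each line of $\FF_q^r$. We write
\[
[k]=1+q+\dots+q^{k-1}\quad\text{for $k\ge1$},\qquad [k]=0\quad\text{for $k\le0$}.
\]
A flat of rank $k$ has $[k]$ elements.

\subsection{Moore matrices}
The wonderful variety $W$ of this arrangement is a compactified Deligne--Lusztig variety; see \cite{DL76} and \cite[Proposition~7.1]{Lan19}. In particular, it maps to a flag variety. We recall this map, with a proof, in order to have the classes of the tautological line bundles at hand.

\begin{lemma}\label{lem:moore}
There is a flag of subbundles $\scs_1\subset\dots\subset\scs_{r-1}\subset\sco_W^{\oplus r}$ with $\rk\scs_j=j$ and $\det\scs_j\simeq\sco_W(-\lambda_j)$, where
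\[
\lambda_j=[j]\,\alpha-\sum_F[\,j-r+\rk F\,]\,D_F.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $\FF_q^r$, and consider the $j\times r$ matrix whose rows are $(x_1^{q^h},\dots,x_r^{q^h})$, for $0\le h<j$. A change of basis multiplies it on the right by a constant invertible matrix. By Moore's identity \cite[\S1.3]{Gos96}, its minor on the columns $i_1<\dots<i_j$ is, up to sign, the product of all $\FF_q$-linear combinations of $x_{i_1},\dots,x_{i_j}$ whose last nonzero coefficient is $1$. So its row space gives a morphism from $U$ to the Grassmannian of $j$-planes in $\kk^r$.

The variety $W$ is covered by the charts of the maximal chains of flats $F_1\subset\dots\subset F_{r-1}$. Given such a chain, choose the basis so that $x_1,\dots,x_k$ span $F_k$. On the chart, $x_k/x_{k+1}$ is a regular function with divisor $D_{F_k}$. Moreover, an $\FF_q$-linear form whose last nonzero coefficient is that of $x_k$ is a unit times $x_k$. The minor above is therefore a unit times
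\[
x_{i_1}x_{i_2}^{q}\cdots x_{i_j}^{q^{j-1}}.
\]
Since $i_h\le r-j+h$, every minor is divisible by the minor on the last $j$ columns. Hence the morphism extends to $W$, and we let $\scs_j$ be the pullback of the tautological subbundle. The last minor has degree $[j]$ and vanishes to order $[j-r+k]$ along $D_{F_k}$, which gives the formula for the determinant. The inclusions $\scs_j\subset\scs_{j+1}$ hold on $U$, and so on all of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drinfeld}]
The last two steps of the flag give an extension
\[
0\to\sco_W(\lambda_{r-2}-\lambda_{r-1})\to\sco_W^{\oplus r}/\scs_{r-2}\to\sco_W(\lambda_{r-1})\to0.
\]
The middle term is globally generated. The left-hand term is not, since it has degree $[r-2]-[r-1]<0$ on a general line of $\PP(V)$. So the extension does not split, and
\begin{equation}\label{eq:ext}
H^1(W,\sco_W(\lambda_{r-2}-2\lambda_{r-1}))\ne0.
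\end{equation}

It remains to identify this divisor. Put $b_k=2[k-1]-[k-2]$, so that
\[
2\lambda_{r-1}-\lambda_{r-2}=b_r\,\alpha-\sum_Fb_{\rk F}\,D_F.
\]
We have $b_1=0$. For $k\ge2$, the identities $[k]=1+q[k-1]=1+q+q^2[k-2]$ give
\[
b_k=\frac{(2q-1)[k]-(q-1)}{q^2}.
\]
The polytope $Q$ is a translate of a negative multiple of the standard simplex, so it is a generalised permutohedron of dimension $\#E-1$. Its coordinates are at least $1/q$, and they sum to $m=b_r\ge r$. Thus Condition~\eqref{eq:Q} holds. Furthermore,
\[
h_Q(F)=\frac{(2q-1)\,\#F-(q-1)}{q^2}=
\begin{cases}
1/q,&\text{if $\rk F=1$,}\\
b_{\rk F},&\text{if $\rk F\ge2$.}
\end{cases}
\]
Hence $\lceil A_Q\rceil=2\lambda_{r-1}-\lambda_{r-2}$, and the theorem is the Serre dual of \eqref{eq:ext}.
\end{proof}

\begin{example}[The plane]
Let $r=3$. Then $W$ is the blow-up of $\PP^2$ along $\Lambda=\PP^2(\FF_q)$, and Theorem~\ref{thm:drinfeld} says that $H^1(\PP^2,I_\Lambda(2q-2))\ne0$. The relation among the points is the one behind the Chevalley--Warning theorem: the values on $\FF_q^3$ of a form of degree $2(q-1)$ sum to zero. For $q=2$, we are observing that seven points cannot impose independent conditions on conics. Proposition~\ref{prop:zero} then produces a $\PP^2$-bundle over the sixfold $X_E$ on which \eqref{eq:kod} fails.
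\end{example}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $r_0=i+2$ and $j=r-r_0\ge0$. Take $W$, $Q$ and $m$ from Theorem~\ref{thm:drinfeld} in rank $r_0$, with $q=p$. Apply Theorem~\ref{thm:realisation} with $\ell=m+j$, and set $a=m-r_0$. We obtain a globally generated toric vector bundle $\sce'$ of rank $r_0$ and an ample $\scd$ on some $X$, with
\[
H^i(X,\omega_X\otimes\sym^a\sce'\otimes\det\sce'\otimes\scd^{m+j})\ne0.
\]
The toric vector bundle $\sce=(\sce'\oplus\sco_X^{\oplus j})\otimes\scd$ has rank $r$. It is a quotient of a sum of copies of the very ample line bundle $\scd$, so it is ample and globally generated. As $a+r=m+j$, we have
\[
\sym^a\sce\otimes\det\sce\simeq\sym^a(\sce'\oplus\sco_X^{\oplus j})\otimes\det\sce'\otimes\scd^{m+j}.
\]
This contains $\sym^a\sce'\otimes\det\sce'\otimes\scd^{m+j}$ as a direct summand, and we conclude by \eqref{eq:push}.
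\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
Let $r=3$, and consider
\[
Q=\conv\Big\{\frac{q^2-q+1}{q^2}\,\be_E-\frac1{q^2}\,\be_e:e\in E\Big\}.
\]
As $\#E=q^2+q+1$, Condition~\eqref{eq:Q} holds with $m=q^2+1$. We have $h_Q(F)=(q-1)/q$ in rank $1$, and $h_Q(F)=q$ in rank $2$. Thus
\[
\lceil A_Q\rceil=(q^2+1)\alpha-q\sum_{\rk F=2}D_F,
\]
which is the divisor of Cascini and Tanaka \cite{CT18}. Riemann--Roch on the surface $W$ gives
\[
\chi(W,\omega_W(\lceil A_Q\rceil))=\binom{q^2}{2}-(q^2+q+1)\binom q2=-\binom q2.
\]
Apply Theorem~\ref{thm:realisation} with $\ell=m$, obtaining $\sce'$ and $\scd$. The bundle $\sce=\sce'\otimes\scd$ has the required properties.
\end{proof}

\begin{remark}[Lifting]
The variety $Y=\PP(\sce)$ in Theorem~\ref{thm:numerical} has no smooth proper lift to a complete discrete valuation ring of characteristic $0$. Since $H^2(Y,\sco_Y)=0$, the line bundle $\sco_Y(q^2+1)$ would lift as well. It would be ample on the generic fibre, where its adjoint would have negative Euler characteristic.
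\end{remark}

\begin{remark}[The dimension of the base]
Theorem~\ref{thm:main} places no restriction on $\dim X$, and all of our examples have $\dim X\ge p^2+p$. We do not know whether \eqref{eq:kod} holds on projectivised toric vector bundles of a fixed dimension once $p$ is large enough.
\end{remark}

\end{document}
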